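\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\ee{\varepsilon}
\def\DD{{\cal D}}
\def\PP{{\cal P}}
\def\RR{{\cal R}}
\def\Sv{{\cal S}}
\def\osc{{\rm osc}\,}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{\Large\bf Laws of large numbers for super-diffusions\\ without a first moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the super-diffusion corresponding to the equation $\partial_tu=Lu+\beta u-\psi(u)$ in a bounded domain with reflecting boundary. We determine the long-time behavior of the spatial distribution $X_t/\la1,X_t\ra$ for every non-explosive branching mechanism $\psi$ with infinite mean. No regular variation is assumed. The strong law of large numbers always fails. The weak law holds if and only if $m(y)=-e^y\psi(e^{-y})$ satisfies $m(y+m(y))\sim m(y)$. Whether or not it holds, the spatial distribution is asymptotically governed by a universal family of laws. These are given by a formula of Parisi type, and $\psi$ enters only through one explicit clock.

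\bigskip
\noindent{\bf Keywords}\quad Super-diffusion, law of large numbers, infinite mean, Neveu's branching process, Parisi equation

\medskip
\noindent{\bf 2020 MR Subject Classification}\quad 60J68, 60J80, 60F15, 35K58
\end{abstract}

\section{Introduction}
\subsection{Motivation}

A law of large numbers for a supercritical branching system states that, on survival, the spatial distribution of the population approaches a deterministic profile. See \cite{AH} for branching diffusions and \cite{ET} for super-diffusions. Liu, Ren and Song \cite{LRS} proved almost sure convergence for super-diffusions in a bounded domain with a general branching mechanism, the limit being non-degenerate under an $L\log L$ condition. The hypotheses on the motion were later relaxed in \cite{EKW,CRY}; see \cite{AD,BBC} for recent results on particle systems. In \cite{RSZ} the $L\log L$ condition was removed by changing the normalization. One hypothesis is common to all this work: the branching mechanism has a finite mean. Without it the mean semigroup, which supplies the limiting profile, does not exist.

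When the mean is infinite, the total mass grows faster than exponentially. In the absence of spatial motion this growth is well understood \cite{G,FM}. The spatial distribution $X_t/\la1,X_t\ra$ still makes sense, but the only work on it that we know of concerns Neveu's exactly solvable mechanism $z\log z$ \cite{FS,FW}.

This paper treats all non-explosive mechanisms with infinite mean. We show that a first moment is necessary for the strong law, we find the exact condition for the weak law, and we identify what replaces the law of large numbers when that condition fails. The main tool is a change of unknown in the cumulant equation. It reduces an arbitrary mechanism to Neveu's mechanism in a varying environment, up to errors that are small after integration in time.

We write $\la f,\mu\ra$ for the integral of $f$ against $\mu$, $\|f\|$ for the supremum norm, and $\osc f=\max f-\min f$. The space ${\cal M}_1$ of probability measures on $\overline D$ carries the weak topology. A probability measure and its expectation are denoted by the same symbol. The letters $c$ and $C$ stand for positive constants whose values may change.

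\subsection{Model}

Let $D\subset\R^d$ be a bounded domain with smooth boundary. Let $a$, $b$ and $\beta$ be smooth on $\overline D$, with $a$ symmetric and positive definite. Let $(\xi,\Pi_x)$ be the diffusion with generator
$$L=\tfrac12\nabla\cdot a\nabla+b\cdot\nabla,$$
reflected in the conormal direction, and put $A=L+\beta$. From now on gradients, inner products and the outer normal derivative $\partial_\nu$ refer to the metric $a^{-1}$, so that $L(w^2)=2wLw+|\nabla w|^2$. All parabolic equations carry the boundary condition $\partial_\nu u=0$. Let $\DD$ be the set of smooth positive functions $f$ on $\overline D$ with $\partial_\nu f=0$. Let $\widetilde\phi$ be the principal eigenfunction of the dual of the semigroup $e^{tA}$, normalized to be a probability density.

The branching mechanism is $\psi(z)-\beta(x)z$, where
\begin{equation}\label{psi}
\psi(z)=\tfrac12\alpha z^2+\int_0^\infty\big(e^{-zr}-1+zrI_{\{r\le1\}}\big)n(dr),
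\end{equation}
$\alpha\ge0$ and $\int(1\wedge r^2)n(dr)<\infty$. Put $\bar n(r)=n((r,\infty))$. Our only further hypothesis is the following.

\begin{assumption}\label{A}
$\displaystyle\int_1^\infty r\,n(dr)=\infty$ and $\displaystyle\int_{0+}\frac{dz}{|\psi(z)|}=\infty$.
\end{assumption}

The first condition says that the mean is infinite. The second is the usual condition for non-explosion.

For positive continuous $f$, let $V_tf$ be the positive solution of
\begin{equation}\label{V}
\partial_tu=Au-\psi(u),\qquad u(0)=f.
\end{equation}
The super-diffusion $(X,\P_\mu)$, where $\mu$ is a finite non-zero measure on $\overline D$, satisfies
$$\P_\mu e^{-\la f,X_t\ra}=e^{-\la V_tf,\mu\ra}.$$
To construct it, run the finite-mean super-diffusion \cite{Dy} with $n$ restricted to $(0,1]$, and add atoms $r\delta_x$, $r>1$, with intensity $dt\,X_t(dx)\,n(dr)$. The formula follows by first allowing only atoms of size $r\le R$ and then letting $R\to\infty$. There is no explosion, because Assumption \ref{A} gives $V_t\lambda\to0$ as $\lambda\downarrow0$, locally uniformly in $t$. We write
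$$N_t=\la1,X_t\ra,\qquad \bar X_t=X_t/N_t,\qquad \Sv=\{N_t\to\infty\}.$$

The growth rate of a population of size $e^y$ is measured by
$$m(y)=-\psi(z)/z,\qquad z=e^{-y}.$$
Differentiation gives
$$m'(y)=\psi'(z)-\frac{\psi(z)}z=\frac{\alpha z}2+\frac1z\int_0^\infty\big(1-e^{-zr}(1+zr)\big)n(dr)>0 .$$
Since $1-e^{-x}(1+x)\ge x^2e^{-x}/2$, we have
\begin{equation}\label{psi2}
0\le z\psi''(z)\le2m'(y).
\end{equation}
Also $m''=m'-z\psi''(z)$, and $m-m'=-\psi'(z)\to\infty$ as $y\to\infty$. Put $\ee=m'/m$. We can therefore fix $y_0$ such that, on $[y_0,\infty)$,
\begin{equation}\label{m}
m\ge1+2\|\beta\|,\qquad 0<\ee\le1,\qquad |m''|\le m',\qquad |(\log\ee)'|\le2 .
\end{equation}
By Assumption \ref{A}, $m(y)$ and $\Theta(y):=\int_{y_0}^ydv/m(v)$ both tend to infinity.

The constant $z=e^{-y_0}$ is a subsolution of \eqref{V}, so $e^{-zN_t}$ is a bounded supermartingale. Hence $N_t$ converges in $[0,\infty]$ and $\P_\mu(\Sv)>0$. A limit in $(0,\infty)$ is impossible, since it would produce infinitely many jumps larger than $1$. Thus $N_t\to0$ almost surely outside $\Sv$.

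\subsection{Cascade Laws and Main Results}

A {\em clock} is a smooth nondecreasing function $K$ on $[0,\infty)$ with $K(0)=0$. For $f\in\DD$ let $G_\tau f=G^K_\tau f$ be the positive solution of
\begin{equation}\label{G}
\partial_\tau g=Ag-K'(\tau)\,g\log g,\qquad g(0)=f .
\end{equation}
For constants $\lambda>0$ it satisfies
\begin{equation}\label{hom}
G_\tau(\lambda f)=\lambda^{e^{-K(\tau)}}G_\tau f .
\end{equation}

\begin{prop}\label{casc}
For each clock $K$ and each $f\in\DD$ there is a number $\PP_K(f)$ such that
\begin{equation}\label{P}
\Big\|e^{K(T)}\log\frac{G_Tf}{G_T1}-\PP_K(f)\Big\|\le Ce^{-cT},\qquad T\ge0,
\end{equation}
where $c$ and $C$ depend on $f$ but not on $K$. There is a unique probability measure $\RR_K$ on ${\cal M}_1$ such that
\begin{equation}\label{R}
\int\log\la f,\pi\ra\,\RR_K(d\pi)=\PP_K(f),\qquad f\in\DD .
\end{equation}
\end{prop}

We call $\RR_K$ the {\em cascade law} with clock $K$. For $K\equiv0$ it is the point mass at $\widetilde\phi(x)dx$.

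The mechanism $\psi$ determines a family of clocks. For $y\in\R$ let $Y_y$ solve $Y'=-m(Y)$ with $Y(0)=y$, and put
$$K_y(\tau)=\int_0^\tau m'(Y_y(s))\,ds .$$
For $y\ge y_0$ this equals $\log\big(m(y)/m(Y_y(\tau))\big)$. Note that
\begin{equation}\label{add}
K_y(s+\tau)=K_y(s)+K_{Y_y(s)}(\tau).
\end{equation}

Our main result says that, when the total mass is about $e^y$, the spatial distribution has approximately the law $\RR_{K_y}$.

\begin{thm}\label{main}
Suppose that Assumption \ref{A} holds. For every finite measure $\mu\neq0$ and every continuous function $F$ on ${\cal M}_1$,
$$\lim_{t\to\infty}\P_\mu\Big[F(\bar X_t)-\RR_{K_{\log N_t}}(F)\,\Big|\,\Sv\Big]=0 .$$
The same is true if the difference is multiplied by $\chi_t(\log N_t)$, where $\chi_t:\R\to[0,1]$ are any functions whose Lipschitz constants tend to $0$.
\end{thm}

The next theorem decides when the law of large numbers holds.

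\begin{thm}\label{lln}
Suppose that Assumption \ref{A} holds. The following assertions hold under $\P_\mu(\cdot\,|\,\Sv)$, for every finite measure $\mu\ne0$.
\begin{description}
\item{(1)} Almost surely, $\limsup_{t\to\infty}\max_x\bar X_t(\{x\})=1$ and $\bar X_t$ does not converge.
\item{(2)} $\bar X_t$ converges in probability if and only if
\begin{equation}\label{SN}
\lim_{y\to\infty}\frac{m(y+m(y))}{m(y)}=1 .
\end{equation}
In this case the limit is $\widetilde\phi(x)dx$.
\item{(3)} Suppose that, for some $\kappa\in(0,\infty]$,
\begin{equation}\label{BR}
\lim_{y\to\infty}\frac{m(y+sm(y))}{m(y)}=1+\kappa s\qquad\mbox{for all }s>0 .
\end{equation}
Then $\bar X_t$ converges in distribution. If $\kappa<\infty$, the limit law is the non-degenerate cascade law with clock $K(\tau)=\kappa\tau$. If $\kappa=\infty$, the limit is a unit mass at a random point, and this point has the invariant law of $\xi$, whatever $\beta$ may be.
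\end{description}
\end{thm}

\begin{example}\rm
Suppose that $\bar n(r)\sim r^{-1}(\log r)^{-p}$. The $L\log L$ condition means $p>2$, and a finite mean means $p>1$. For $0<p\le1$ the weak law holds and the strong law fails. For $p=0$ we are in case (3) with $\kappa=1$, and for $p<0$ the process explodes. The tail $\bar n(r)\sim r^{-1}\log\log r$ gives $\kappa=\infty$.

The St.\ Petersburg measure $n=\sum_{j\ge1}2^{-j}\delta_{2^j}$ is in no stable domain of attraction. Nevertheless $m(y)\sim y/\log2$, so (3) applies with $\kappa=1/\log2$. When no limit exists in \eqref{BR}, Theorem \ref{main} still applies.
\end{example}

\begin{remark}\rm
(i) The cascade laws are built from known objects. The function $\varphi=e^K\log g$ solves
\begin{equation}\label{parisi}
\partial_\tau\varphi=L\varphi+\tfrac12e^{-K}|\nabla\varphi|^2+e^K\beta .
\end{equation}
For Brownian motion and $\beta=0$ this is Parisi's equation with order parameter $e^{-K}$, and \eqref{R} is the analogue of its representation by Ruelle's cascades \cite{R,BS,Pa}. The link between these cascades, the mechanism $z\log z$ and the Bolthausen--Sznitman coalescent is due to Neveu \cite{N} and to Bertoin and Le Gall \cite{BL}. What is new here is that these laws describe every mechanism with infinite mean.

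(ii) The use of $\Theta$ as a time scale for the total mass goes back to \cite{G}. Part (1) is an analogue of the Chow--Robbins theorem \cite{CR} for sums with infinite mean. Functions satisfying \eqref{SN} are known as self-neglecting \cite[Section 2.11]{BGT}.

(iii) Our setting is narrower than that of \cite{LRS} in three respects. The coefficients are smooth, the boundary is reflecting rather than absorbing, and only the linear part of the mechanism depends on $x$. We do not treat absorption at the boundary or heavy tails that vary in space.
\end{remark}

\section{Proof of Theorem \ref{main}}

The main step is the following comparison. It says that, in the Laplace functional at a small argument, a test function can be replaced by a constant.

\begin{thm}\label{step}
Let $f\in\DD$ and $\delta\in(0,1)$, and put $\Delta(y)=\PP_{K_y}(f)$. There exist $T$, $y_1$ and $\ee_1>0$ such that
\begin{equation}\label{sand}
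V_t\big(e^{-y+\Delta(y)-\delta}\big)\le V_t(e^{-y}f)\le V_t\big(e^{-y+\Delta(y)+\delta}\big)
\end{equation}
whenever $t\ge T$, $y\ge y_1$ and $\ee(y)\le\ee_1$.
\end{thm}

The clocks $K_y$ may increase by an arbitrarily large amount in an arbitrarily short time. We therefore need estimates that do not depend on the nonlinearity.

The transition density of $\xi$ at time $1$ lies between two positive constants. Suppose that $v\ge0$ solves $\partial_\tau v=Av-qv$ on $[\tau,\tau+1]$, and put
$$I=\int_\tau^{\tau+1}\osc q(s,\cdot)\,ds,\qquad c_q=\exp\Big(-\int_\tau^{\tau+1}\max q(s,\cdot)\,ds\Big).$$
The Feynman--Kac formula gives
\begin{equation}\label{FK}
C^{-1}c_q\int_Dv(\tau,x')dx'\le v(\tau+1,x)\le Ce^Ic_q\int_Dv(\tau,x')dx'.
\end{equation}

\begin{lemma}\label{apriori}
Let $k(\tau,z)$ be smooth for $z>0$ and nondecreasing in $z$. Let $u>0$ solve $\partial_\tau u=Au-k(\tau,u)u$ with $u(0)=f\in\DD$. Put $O(\tau)=\osc\log u(\tau)$ and $J(\tau)=\osc k(\tau,u(\tau))$.
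\begin{description}
\item{(i)} $O(\tau)+\int_\tau^{\tau+1}J(s)ds\le C(1+O(0))$ for all $\tau\ge0$, where $C$ depends only on $A$ and $D$.
\item{(ii)} $|\nabla\log u|\le C$ on $[0,T]\times\overline D$, where $C$ depends only on $A$, $D$, $T$ and $\|\nabla\log f\|$.
\end{description}
\end{lemma}

{\bf Proof:} By the maximum principle, for almost every $\tau$,
\begin{equation}\label{mp}
\frac d{d\tau}\log\max u\le\|\beta\|-k(\tau,\max u),\qquad
\frac d{d\tau}\log\min u\ge-\|\beta\|-k(\tau,\min u).
\end{equation}
Hence, for $\tau\le\tau'$,
\begin{equation}\label{O}
O(\tau')+\int_\tau^{\tau'}J\le O(\tau)+2\|\beta\|(\tau'-\tau).
\end{equation}
On the other hand, \eqref{FK} gives $O(\tau+1)\le C+\int_\tau^{\tau+1}J$. Adding this to \eqref{O} with $\tau'=\tau+1$, we get $2O(\tau+1)\le O(\tau)+C$. Together with \eqref{O}, this proves (i).

Since $\partial_\nu u=0$, we have $\partial_\nu|\nabla u|^2\le C_0|\nabla u|^2$ on $\partial D$, where $C_0$ depends only on the second fundamental form. Choose a smooth $\omega>0$ with $\partial_\nu\omega\le-C_0\omega$, and put $p=\omega|\nabla u|^2$. Then $\partial_\nu p\le0$. Bochner's formula and $\partial_zk\ge0$ give
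$$\partial_\tau p\le Lp+b'\cdot\nabla p+\big(C-2k(\tau,\min u)\big)p+Cu^2$$
for a fixed smooth vector field $b'$. By the maximum principle and \eqref{mp}, the function $\varrho=\max p/(\min u)^2$ satisfies $\varrho'\le C\varrho+Ce^{2O}$. Now (ii) follows from (i).\qed

The lemma applies to \eqref{V} with $k=\psi(z)/z$, and to \eqref{G} with $k=K'(\tau)\log z$. In the first case \eqref{psi2} says that $0\le\psi''\le2k'$. Therefore, for $u=V_\tau\lambda$ with $\lambda>0$ constant,
\begin{equation}\label{lin}
\osc\log u(\tau)+\int_\tau^{\tau+1}\osc\psi'(u(s))\,ds\le C,
\end{equation}
uniformly in $\lambda$ and $\tau$.

\bigskip
{\bf Proof of Proposition \ref{casc}}\quad Let $g=G_\tau f$. The function $w=\log g$ solves
\begin{equation}\label{w}
\partial_\tau w=Lw+\tfrac12|\nabla w|^2+\beta-K'w .
\end{equation}
Let $Q^f_{\sigma,\tau}h$ be the value at time $\tau$ of the solution of $\partial_\tau v=Lv+\nabla w\cdot\nabla v$ with $v(\sigma)=h$. This defines a Markov kernel. Both $gv$ and $g$ solve the linear equation in \eqref{FK} with $q=K'w$. So Lemma \ref{apriori}(i) gives
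\begin{equation}\label{doeb}
Q^f_{\tau,\tau+1}(x,dx')\ge c\,dx',
\end{equation}
where $c$ does not depend on $K$ and depends on $f$ only through $\osc\log f$. By Doeblin's argument, $Q^f_{0,T}h$ converges to a constant at a uniform exponential rate. Differentiating \eqref{w} along the initial values $f^s$, $0\le s\le1$, we get
$$e^{K(T)}\log\frac{G_Tf}{G_T1}=\int_0^1Q^{f^s}_{0,T}\log f\,ds .$$
This proves \eqref{P}.

Fix $T$ and $x$. Let $Z$ be the state at time $T$ of the super-diffusion started from $\delta_x$ whose mechanism at time $s$ is $K'(T-s)z\log z-\beta z$. Up to a linear term, $z\log z$ has the form \eqref{psi} with $n(dr)=r^{-2}dr$, so $Z$ is constructed in the same way as $X$. Its Laplace functional is $e^{-G_Tf(x)}$. By \eqref{hom}, $0<\la1,Z\ra<\infty$ almost surely. Put $\bar Z=Z/\la1,Z\ra$. Frullani's integral and \eqref{hom} give
\begin{equation}\label{fru}
\P\log\la f,\bar Z\ra=\int_0^\infty\big(e^{-G_T(\lambda)(x)}-e^{-G_T(\lambda f)(x)}\big)\frac{d\lambda}\lambda
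=e^{K(T)}\log\frac{G_Tf(x)}{G_T1(x)} .
\end{equation}
Since ${\cal M}_1$ is compact, the law of $\bar Z$ has a limit point as $T\to\infty$, and any limit point satisfies \eqref{R}.

It remains to prove uniqueness. We claim that
\begin{equation}\label{dense}
\mbox{the functions }\pi\mapsto\log\la f,\pi\ra,\ f\in\DD,\mbox{ span a dense subspace of }C({\cal M}_1).
\end{equation}
The closed span contains the constants. By differentiating $\log\la1+sh,\pi\ra$ at $s=0$, it also contains all powers $\la h,\pi\ra^j$ with $h$ smooth and $\partial_\nu h=0$. Polarization and the Stone--Weierstrass theorem give \eqref{dense}. Hence $\RR_K$ is unique, and the law of $\bar Z$ converges to it.\qed

By \eqref{R}, $\PP_K(1)=0$ and
\begin{equation}\label{lip}
|\PP_K(f_1)-\PP_K(f_2)|\le\|\log f_1-\log f_2\| .
\end{equation}

{\bf Proof of Theorem \ref{step}}\quad Choose $T$ so that the right side of \eqref{P} is at most $\delta/2$. Let $f_1=f$, and let $f_2$ be one of the two constants $e^{\Delta(y)\pm\delta}$. Write
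$$Y=Y_y,\quad K=K_y,\quad u_i(\tau)=V_\tau(e^{-y}f_i),\quad \widehat w_i(\tau)=\log G^K_\tau f_i,\quad \ee_\tau=\ee(Y(\tau)).$$
All estimates below are on $[0,T]\times\overline D$ and for large $y$. Their constants depend on $f$ and $T$ but not on $y$. The substitution $v=Y(\tau)$ gives
\begin{equation}\label{rho}
\ee_0+\int_0^T\ee_\tau\,d\tau=\ee(y)+\int_{Y(T)}^y\frac{m'(v)}{m(v)^2}\,dv\le\rho:=\ee(y)+\frac1{m(Y(T))} .
\end{equation}
Since $\Theta(\infty)=\infty$, we have $Y_y(T)\to\infty$. So $\rho$ can be made as small as we wish by the choice of $y_1$ and $\ee_1$.

{\em Step 1: the change of unknown.} Put $W_i=\log u_i+Y$. Since $m$ is increasing, the functions
\begin{equation}\label{barrier}
\exp\big(-Y(\tau)\pm(\|\log f_i\|+\|\beta\|\tau)\big)
\end{equation}
are a supersolution and a subsolution of \eqref{V}. Hence $|W_i|\le C$. By Lemma \ref{apriori}(ii), $|\nabla W_i|+|\nabla\widehat w_i|\le C$. Define
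$$w_i=m(Y)\big(\Theta(Y)-\Theta(Y-W_i)\big)=\int_0^{W_i}\frac{m(Y)}{m(Y-s)}\,ds .$$
By \eqref{m}, for $|s|\le C$,
\begin{equation}\label{slow}
\ee(Y-s)\le C\ee_\tau,\qquad\Big|\log\frac{m(Y-s)}{m(Y)}\Big|\le C\ee_\tau .
\end{equation}
Consequently $|\nabla w_i|\le C$, $|w_i(0)-\log f_i|\le C\rho$ and $|W_1-W_2|\le C|w_1-w_2|$. Moreover $w_1-w_2$ has the same sign as $u_1-u_2$.

By the chain rule, $\theta=-\Theta(-\log u_i)$ satisfies
$$\partial_\tau\theta=L\theta+\tfrac12(m-m')|\nabla\theta|^2+\frac\beta m+1,$$
where $m$ and $m'$ are evaluated at $-\log u_i=Y-W_i$. Now $w_i=m(Y)(\theta+\Theta(Y))$, while $\frac d{d\tau}\Theta(Y)=-1$ and $\frac d{d\tau}m(Y)=-K'm(Y)$. Therefore
\begin{equation}\label{wi}
\partial_\tau w_i=Lw_i+\tfrac12\Gamma_i|\nabla w_i|^2+B_i\beta-K'w_i,
\end{equation}
where
$$\Gamma_i=\frac{(m-m')(Y-W_i)}{m(Y)},\qquad B_i=\frac{m(Y)}{m(Y-W_i)} .$$
By \eqref{slow} and $|m''|\le m'$,
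\begin{equation}\label{coef}
|\Gamma_i-1|+|B_i-1|\le C\ee_\tau,\qquad |\Gamma_1-\Gamma_2|+|B_1-B_2|\le C\ee_\tau|w_1-w_2| .
\end{equation}

{\em Step 2: $w_i$ is close to $\widehat w_i$.} Put $e_i=w_i-\widehat w_i$ and $b_i=\frac12(\nabla w_i+\nabla\widehat w_i)$. By \eqref{w}, \eqref{wi} and \eqref{coef},
\begin{equation}\label{e}
\partial_\tau e_i=Le_i+b_i\cdot\nabla e_i-K'e_i+r_i,\qquad |r_i|\le C\ee_\tau .
\end{equation}
As $K'\ge0$, the maximum principle and \eqref{rho} give $|e_i|\le C\rho$.

{\em Step 3: the differences are close after rescaling.} Step 2 is not enough, because $e^{K(T)}$ may be much larger than $1/\rho$. Put
$$\eta=e^K(w_1-w_2),\qquad \widehat\eta=e^K(\widehat w_1-\widehat w_2).$$
By \eqref{w}, \eqref{wi} and \eqref{coef},
$$\partial_\tau\eta=L\eta+\widetilde b\cdot\nabla\eta+q\eta,\qquad
\partial_\tau\widehat\eta=L\widehat\eta+\widehat b\cdot\nabla\widehat\eta,$$
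where
$$\widetilde b=\tfrac12\Gamma_1(\nabla w_1+\nabla w_2),\qquad\widehat b=\tfrac12(\nabla\widehat w_1+\nabla\widehat w_2),\qquad|q|\le C\ee_\tau .$$
Let $\widetilde\Pi_x$ and $\widehat\Pi_x$ be the laws on $[0,T]$ of the reflected diffusions obtained from $\xi$ by adding, at time $s$, the bounded drifts $\widetilde b(T-s,\cdot)$ and $\widehat b(T-s,\cdot)$. We have $|\widehat\eta(0)|\le C$ and $|\eta(0)-\widehat\eta(0)|\le C\rho$. So the Feynman--Kac formula and \eqref{rho} give
\begin{equation}\label{tv}
|\eta(T,x)-\widehat\eta(T,x)|\le C\rho+C\|\widetilde\Pi_x-\widehat\Pi_x\|_{TV} .
\end{equation}
By \eqref{e}, Step 2 and the gradient bounds,
$$(\partial_\tau-L-\widetilde b\cdot\nabla)e_i^2=-|\nabla e_i|^2-2K'e_i^2+2e_i\big((b_i-\widetilde b)\cdot\nabla e_i+r_i\big)\le-|\nabla e_i|^2+C\rho .$$
It\^o's formula then gives $\widetilde\Pi_x\int_0^T|\nabla e_i|^2(T-s,\xi_s)\,ds\le C\rho$. Also
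$$|\widetilde b-\widehat b|^2\le C\big(|\nabla e_1|^2+|\nabla e_2|^2+\ee_\tau\big).$$
By Girsanov's theorem, the relative entropy of $\widetilde\Pi_x$ with respect to $\widehat\Pi_x$ is therefore at most $C\rho$. Pinsker's inequality and \eqref{tv} yield
$$\|\eta(T)-\widehat\eta(T)\|\le C\sqrt\rho .$$

Choose $y_1$ and $\ee_1$ so that $C\sqrt\rho\le\delta/2$. If $f_2=e^{\Delta(y)+\delta}$, then \eqref{hom} and \eqref{P} give $\widehat\eta(T)\le-\delta/2$. Hence $\eta(T)\le0$, that is, $u_1(T)\le u_2(T)$. If $f_2=e^{\Delta(y)-\delta}$, we get $u_1(T)\ge u_2(T)$ in the same way. By the comparison principle these inequalities persist for $t\ge T$.\qed

The function $\ee$ need not tend to $0$. The next lemma shows that the values of $y$ excluded from Theorem \ref{step} are unlikely to be seen. Let $\gamma$ be a standard exponential variable independent of $X$, and put
$$\Lambda_t^f=\log(\la f,X_t\ra/\gamma),\qquad\Lambda_t=\Lambda^1_t .$$
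Then
\begin{equation}\label{cdf}
\P_\mu(\Lambda^f_t\le y)=\exp\big(-\la V_t(e^{-y}f),\mu\ra\big).
\end{equation}

\begin{lemma}\label{dens}
For $t\ge1$, the law of $\Lambda_t$ has a density at most $C/m(y)$ on $[y_0,\infty)$, where $C$ does not depend on $t$. Consequently $\ee(\log N_t)\to0$ in probability on $\Sv$.
\end{lemma}

{\bf Proof:} Let $u=V_\tau(e^{-y})$ with $y\ge y_0$. Both $-\partial_yu$ and $\partial_\tau u$ solve
\begin{equation}\label{tan}
\partial_\tau v=Av-\psi'(u)v .
\end{equation}
Their initial values are $e^{-y}$ and $(m(y)+\beta)e^{-y}\ge\frac12m(y)e^{-y}$. Hence
$$0\le-\partial_yu\le2\,\partial_\tau u/m(y).$$
By \eqref{FK} and \eqref{lin}, $\max\partial_\tau u(t)\le C\min\partial_\tau u(t)$ for $t\ge1$. At a maximum point of $u(t)$ we have $Lu\le0$, and $-\psi\le\bar n(1)$ everywhere. Thus
$$\min\partial_\tau u(t)\le\|\beta\|\max u(t)+\bar n(1)\le C(1+\la u(t),\mu\ra),$$
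where we used \eqref{lin} again. By \eqref{cdf} the density is $e^{-\la u(t),\mu\ra}\la-\partial_yu(t),\mu\ra\le C/m(y)$.

It follows that, for $y\ge y_0$,
$$\P_\mu[\ee(\Lambda_t);\Lambda_t\ge y]\le C\int_y^\infty\frac{m'}{m^2}=\frac C{m(y)} .$$
Since $\Lambda_t\to\infty$ on $\Sv$, we get $\ee(\Lambda_t)\to0$ in probability on $\Sv$. Finally, $\log N_t=\Lambda_t+\log\gamma$ and $\log\ee$ is Lipschitz.\qed

\begin{lemma}\label{cont}
Let $f\in\DD$, $R>0$ and $\Delta(y)=\PP_{K_y}(f)$. If $y,y'\ge y_0$ and $|y-y'|\le R$, then
$$|\Delta(y)-\Delta(y')|\le C\big(\ee(y)+1/m(y)\big).$$
\end{lemma}

{\bf Proof:} By \eqref{m} we may assume that $y'\le y$. Put $s=\Theta(y)-\Theta(y')$. Then $s\le C/m(y)$ and $K_y(s)=\log(m(y)/m(y'))\le C\ee(y)$. Write $G=G^{K_y}$. By \eqref{add} and \eqref{P},
$$\Delta(y)=e^{K_y(s)}\big(\PP_{K_{y'}}(G_sf)-\PP_{K_{y'}}(G_s1)\big).$$
For large $C$, the functions $\log f\pm C(\tau+K_y(\tau))$ are a supersolution and a subsolution of \eqref{w}. Hence $\|\log G_sf-\log f\|\le C(s+K_y(s))$, and the same holds with $1$ in place of $f$. Now use \eqref{lip}.\qed

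{\bf Proof of Theorem \ref{main}}\quad By \eqref{dense} it suffices to take $F(\pi)=\log\la f,\pi\ra$ with $f\in\DD$. Then $\RR_{K_y}(F)=\Delta(y)$, which is continuous in $y$ by \eqref{P}. Fix $\delta\in(0,1)$, let $T,y_1,\ee_1$ be as in Theorem \ref{step}, and put $R=\|\log f\|+1$. Consider
$$I_t=\P_\mu\int_{y_1}^\infty\chi_t(y)\big(I_{\{\Lambda^f_t>y\}}-I_{\{\Lambda_t>y\}}\big)dy .$$
The integrand vanishes unless $|y-\Lambda_t|\le R$, and $\Lambda^f_t-\Lambda_t=F(\bar X_t)$ when $N_t>0$. Moreover $\Lambda_t\to\infty$ on $\Sv$ and $\Lambda_t\to-\infty$ outside $\Sv$. By bounded convergence,
$$I_t=\P_\mu\big[\chi_t(\log N_t)F(\bar X_t);\Sv\big]+o(1).$$

Put $\Delta^\pm(y)=\Delta(y)\pm\delta$ if $\ee(y)\le\ee_1$, and $\Delta^\pm(y)=\pm R$ otherwise. By \eqref{sand} and \eqref{cdf}, for $t\ge T$ and $y\ge y_1$,
$$\P_\mu(\Lambda_t+\Delta^-(y)>y)\le\P_\mu(\Lambda^f_t>y)\le\P_\mu(\Lambda_t+\Delta^+(y)>y).$$
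So $I_t$ lies between the two quantities
$$\P_\mu\int_{y_1}^\infty\chi_t(y)\big(I_{\{\Lambda_t+\Delta^\pm(y)>y\}}-I_{\{\Lambda_t>y\}}\big)dy .$$
These integrands also vanish unless $|y-\Lambda_t|\le R$. By \eqref{m} and Lemmas \ref{dens} and \ref{cont}, with probability tending to one given $\Sv$, every such $y$ satisfies $\ee(y)\le\ee_1$ and $|\Delta(y)-\Delta(\log N_t)|\le\delta$. Therefore
$$\limsup_{t\to\infty}\Big|I_t-\P_\mu\big[\chi_t(\log N_t)\Delta(\log N_t);\Sv\big]\Big|\le2\delta .$$
Since $\delta$ is arbitrary, the proof is complete.\qed

\section{Proof of Theorem \ref{lln}}

We need two lemmas. The first measures how far $\RR_K$ is from being deterministic, and how far it is from being carried by unit masses. Write $Q=Q^1$ for the kernels of Section 2 with $f=1$.

\begin{lemma}\label{var}
Let $h$ be smooth and non-constant, with $\partial_\nu h=0$. There are positive constants $c$, $C$ and $\tau_0$ such that, for every clock $K$,
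\begin{align}
\big\|Q_{0,T}h-\RR_K[\la h,\pi\ra]\big\|&\le Ce^{-cT},\label{v0}\\
{\rm Var}_{\RR_K}\la h,\pi\ra&\ge c\big(1-e^{-K(\tau_0)}\big),\label{v1}\\
\RR_K\big[\la h^2,\pi\ra-\la h,\pi\ra^2\big]&\le C\int_0^1e^{-K(\tau)}d\tau .\label{v2}
\end{align}
\end{lemma}

{\bf Proof:} Put $\zeta=e^{-K}$, $h_\tau=Q_{0,\tau}h$ and $w=\log G_\tau1$. The ratio $v=G_\tau(1+sh)/G_\tau1$ solves
$$\partial_\tau v=Lv+\nabla w\cdot\nabla v-K'v\log v .$$
Expand $v=1+sv_1+\frac12s^2v_2+O(s^3)$. Comparing coefficients and using Duhamel's formula, we get
$$v_1(T)=\zeta(T)h_T,\qquad v_2(T)=-\zeta(T)\int_0^TQ_{\tau,T}(h_\tau^2)\,|d\zeta(\tau)| .$$
Inserting this in \eqref{fru} with $f=1+sh$ gives
\begin{equation}\label{mom}
\P\la h,\bar Z\ra=h_T(x),\qquad
\P\la h,\bar Z\ra^2=\zeta(T)h_T(x)^2+\int_0^TQ_{\tau,T}(h_\tau^2)(x)\,|d\zeta(\tau)| .
\end{equation}
The first identity and \eqref{doeb} give \eqref{v0}. By Lemma \ref{apriori}(ii), $\|h_\tau-h\|\le C\tau$ for $\tau\le1$, and the same holds for $h^2$.

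By \eqref{mom},
$${\rm Var}\la h,\bar Z\ra=\int_0^T\big(Q_{\tau,T}(h_\tau^2)-(Q_{\tau,T}h_\tau)^2\big)(x)\,|d\zeta(\tau)| .$$
Let $T\ge2$. For $\tau\le1$, \eqref{doeb} shows that the integrand is at least a constant times the variance of $h_\tau$ under normalized Lebesgue measure. If $\tau_0$ is small, this variance is bounded below for $\tau\le\tau_0$. Letting $T\to\infty$ gives \eqref{v1}.

Next, $Q_{0,\tau}(h^2)-h_\tau^2\le C(\tau\wedge1)$. So \eqref{mom} gives
$$\P\big[\la h^2,\bar Z\ra-\la h,\bar Z\ra^2\big]\le C\zeta(T)+C\int_0^T(\tau\wedge1)|d\zeta(\tau)|=C\int_0^1\zeta(\tau)d\tau,$$
which proves \eqref{v2}.\qed

\begin{lemma}\label{giant}
Let $R\ge1$. Almost surely on $\Sv$, there are infinitely many times $t$ with $N_t-N_{t-}>RN_{t-}\vee1$.
\end{lemma}

{\bf Proof:} Call these jumps large. The compensator of their number is
$$\Sigma_t=\int_0^tN_s\,\bar n(RN_s\vee1)\,ds .$$
By L\'evy's extension of the Borel--Cantelli lemma, there are finitely many of them exactly when $\Sigma_\infty<\infty$, up to a null set.

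Put $\ell(v)=1+\int_0^v\bar n(r\vee1)dr$. This function is concave and tends to infinity, and $\int_{(1,v]}r\,n(dr)\le\ell(v)$. The function $\Phi(v)=\log\ell(Rv)$ is concave, with right derivative
$$\Phi'(v)=\frac{R\,\bar n(Rv\vee1)}{\ell(Rv)}\le\min(C,1/v).$$
The process $N$ is the sum of its large jumps, a drift and a local martingale $M$. The drift has density at most $N_s(\|\beta\|+\ell(RN_s))$, and
$$d\la M\ra_s\le N_s\big(C+RN_s\,\ell(RN_s)\big)ds .$$
By the It\^o--Meyer formula for concave functions,
$$\Phi(N_t)\le\Phi(N_0)+\int_0^t\Phi'(N_{s-})\,dN_s .$$
The bounds above show that the drift contributes at most $C\Sigma_t$ to this integral. They also show that the predictable quadratic variation of $\int\Phi'(N_{s-})dM_s$ is at most $C\Sigma_t$. On $\{\Sigma_\infty<\infty\}$ this local martingale converges, and the large jumps contribute finitely many terms. Hence $\Phi(N_t)$ is bounded there, which is impossible on $\Sv$.\qed

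{\bf Proof of Theorem \ref{lln}}\quad {\em Part (1).} At a large jump, $\bar X_t$ has an atom of mass at least $R/(R+1)$. The large jumps do not accumulate in finite time, and $R$ is arbitrary. This proves the first assertion. It also shows that, if $\bar X_t$ converges, the limit is a unit mass.

Let $h\ge0$ be continuous. Let $v_h$ solve \eqref{tan} with $u=V_\tau\lambda$ and initial value $h$. Differentiating the Laplace functional gives
$$\P_\mu\big[\la h,X_1\ra e^{-\lambda N_1}\big]=\la v_h(1),\mu\ra e^{-\la V_1\lambda,\mu\ra}.$$
By \eqref{FK} and \eqref{lin}, $v_h(1)\le C\,v_1(1)\int_Dh\,dx$, uniformly in $\lambda$. Integrating over $\lambda\in(0,\infty)$, we obtain, for every $\mu$,
$$\P_\mu\big[\la h,\bar X_1\ra;N_1>0\big]\le C\int_Dh\,dx .$$
Cover $\overline D$ by finitely many relatively open sets $B$ with $C|B|\le1/4$. Given the past up to an integer time $j$, the event $\{N_{j+1}>0,\ \bar X_{j+1}(B)>1/2\}$ has probability at most $1/2$. So, almost surely, for no $B$ does it occur for all large $j$. This rules out convergence to a unit mass.

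\medskip
{\em Part (3), and sufficiency in part (2).} By iteration and monotonicity, \eqref{SN} is equivalent to \eqref{BR} with $\kappa=0$. For $y\ge y_0$ put $y^\tau=\Theta^{-1}(\Theta(y)+\tau)$. Then
\begin{equation}\label{ytau}
y^\tau\ge y+\tau m(y),\qquad K_{y^\tau}(\tau)=\log\frac{m(y^\tau)}{m(y)} .
\end{equation}

Suppose that \eqref{BR} holds with $\kappa\in[0,\infty)$. By bounded convergence,
$$\Theta(y+sm(y))-\Theta(y)\to\int_0^s\frac{dr}{1+\kappa r} .$$
Hence $(y^\tau-y)/m(y)\to\int_0^\tau e^{\kappa r}dr$, and \eqref{ytau} gives $K_y(\tau)\to K(\tau):=\kappa\tau$. The convergence is locally uniform by monotonicity.

Consider \eqref{parisi} on $[0,T]$ for the clocks $K_y$ and $K$. The gradients are uniformly bounded by Lemma \ref{apriori}(ii), and the coefficients converge uniformly. By the maximum principle the solutions converge. By \eqref{P} and \eqref{dense}, $\RR_{K_y}\to\RR_K$. Theorem \ref{main} now shows that the law of $\bar X_t$ converges to $\RR_K$.

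If $\kappa>0$, this law is non-degenerate by \eqref{v1}. If $\kappa=0$, then $G_T=e^{TA}$ and the identity $\int\widetilde\phi\,G_Tf\,dx\big/\int\widetilde\phi\,G_T1\,dx=\int f\widetilde\phi\,dx$ gives $\PP_0(f)=\log\int f\widetilde\phi\,dx$. So $\bar X_t\to\widetilde\phi(x)dx$ in probability.

Suppose next that $\kappa=\infty$. By \eqref{ytau}, $K_y(\tau)\to\infty$ for every $\tau>0$. By \eqref{v2}, every limit point of $\RR_{K_y}$ is carried by unit masses. To find the law of the location, let $w=\log G^{K_y}_\tau1$. The maximum principle and \eqref{add} give
$$|w(\tau)|\le\|\beta\|\int_0^\tau e^{K_y(s)-K_y(\tau)}ds\to0,$$
uniformly on $[0,T]$. By \eqref{w} and Lemma \ref{apriori}(ii),
$$(\partial_\tau-L-\nabla w\cdot\nabla)w^2\le-|\nabla w|^2+C\|w\| .$$
As in Step 3 of the proof of Theorem \ref{step}, the diffusion with the additional drift $\nabla w$ converges to $\xi$ in total variation on $[0,T]$. Thus $Q_{0,T}h(x)\to\Pi_xh(\xi_T)$. Letting $T\to\infty$ and using \eqref{v0}, we see that the location has the invariant law of $\xi$. Theorem \ref{main} completes the proof of (3).

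\medskip
{\em Necessity in part (2).} Suppose that $\bar X_t\to\pi_\infty$ in probability on $\Sv$. Let $h$ and $\tau_0$ be as in Lemma \ref{var}. Use the Markov property at a time $\sigma$, and apply Theorem \ref{main} with $F(\pi)=\la h,\pi-\bar X_\sigma\ra^2$. By \eqref{v1},
$$c\limsup_{t\to\infty}\P_\mu\big[1-e^{-K_{\log N_t}(\tau_0)};\Sv\big]\le\P_\mu\big[\la h,\pi_\infty-\bar X_\sigma\ra^2;\Sv\big].$$
Letting $\sigma\to\infty$, we get
\begin{equation}\label{Kp}
K_{\log N_t}(\tau_0)\to0\quad\mbox{in probability on }\Sv .
\end{equation}

Put $s=\tau_0/5$. We claim that there are times $t(y)\to\infty$ such that, for all large $y$,
\begin{equation}\label{window}
\P_\mu\big(y^s<\Lambda_{t(y)}\le y^{3s}\big)\ge c .
\end{equation}
Let $u(t)=V_t(e^{-y^{3s}})$. By \eqref{lin}, $\max u\le C_1\min u$. Fix $z_0>0$ so small that $2z_0\le e^{-y_0}$ and
$$s\big(m(-\log(2z_0))-\|\beta\|\big)\ge\log(2C_1).$$
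Let $t=t(y)$ be the first time at which $\max u=z_0$. It is finite by \eqref{mp}, and it tends to infinity because there is no explosion. By \eqref{mp} and the choice of $z_0$, $\min u(t+s)\ge2z_0$.

The supersolution in \eqref{barrier}, together with \eqref{m}, gives $u(s)\le e^{\|\beta\|s-y^{2s}}\le e^{-y^s}$. Hence $V_t(e^{-y^s})\ge u(t+s)\ge2z_0$. By \eqref{cdf}, the probability in \eqref{window} is at least $e^{-z_0\la1,\mu\ra}-e^{-2z_0\la1,\mu\ra}$. This proves the claim.

Recall that $\Lambda_t\to-\infty$ outside $\Sv$, while $\Theta(\Lambda_t)-\Theta(\log N_t)\to0$ on $\Sv$. So, for large $y$, with probability at least $c/2$ the event $\Sv$ occurs and $y\le\log N_{t(y)}\le y^{4s}$. On this event \eqref{add} gives
$$K_{\log N_{t(y)}}(\tau_0)\ge K_y(s).$$
By \eqref{Kp}, $K_y(s)\to0$ as $y\to\infty$. By \eqref{add} again, $K_y(1)\to0$. Finally, \eqref{ytau} with $\tau=1$ yields \eqref{SN}.\qed

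\end{document}
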